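\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmstar}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{Rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Red}{Red}
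\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Ind}{Ind}

\title{Newforms with Arbitrarily Many Exceptional Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ribet, a newform without complex multiplication has a residual representation with small image in only finitely many characteristics. We prove that the number of these characteristics is unbounded, even when the level and the character are fixed. On average, an eigenform of level $1$ and weight $k$ has a reducible residual representation in at least $12\log\log k-O(1)$ characteristics. We prove a bound of the same shape for every primitive character, and for the representations induced from a fixed imaginary quadratic field. Thus a single newform can satisfy congruences of Eisenstein type, or of dihedral type, modulo arbitrarily many distinct primes. No hypothesis on the Galois orbits of newforms is needed.
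\end{abstract}

\section*{Introduction}

\subsection*{The setup}

Let $f$ be a newform of weight $k\geq 2$, level $N$ and character $\varepsilon$, with coefficient field $K_f$. To each prime $\lambda$ of $K_f$, of residue characteristic $\ell$, Deligne attached a semi-simple representation
\[\bar\rho_{f,\lambda}:G_{\Q}\longrightarrow \GL_2(\bar\F_\ell).\]
We call the prime number $\ell$ \emph{exceptional} for $f$ if, for some $\lambda\mid\ell$, this representation is reducible or has image of order prime to $\ell$. Following work of Serre and Swinnerton-Dyer \cite{SD73} in level $1$, Ribet proved the next result.

\begin{thmstar}[Ribet \cite{Ribet85}]
A newform without complex multiplication has finitely many exceptional primes.
\end{thmstar}

Billerey and Dieulefait \cite{BD14} bounded these primes explicitly when $\varepsilon$ is trivial, and Peaucelle \cite{Peaucelle} did so for every character. One may then ask how uniform such bounds can be. In weight $2$ and for coefficient fields of bounded degree, this is Serre's uniformity question and its extension to modular abelian varieties \cite{GP12}; see \cite{Turcas} for recent developments.

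Once the degree of $K_f$ is allowed to grow, a \emph{single} exceptional prime can be as large as we like. For instance, every irregular prime is exceptional for some eigenform of level $1$. We are interested here in the \emph{number} of exceptional primes of one newform. The usual constructions of congruences say little about it. The Deligne--Serre lifting lemma and level raising work modulo one prime at a time, and the eigenforms they produce for two different primes need not be conjugate. This is the difficulty behind the mod $pq$ version of Serre's conjecture studied by Khare and Kiming \cite{KK03}. Maeda's conjecture would remove it in level $1$, but that conjecture is open.

\subsection*{Statement of results}

Let $\Red(f)$ be the set of prime numbers $\ell$ such that $\bar\rho_{f,\lambda}$ is reducible for some $\lambda\mid\ell$. For a quadratic field $K$, let $\Dih_K(f)$ be the set of prime numbers $\ell$ such that, for some $\lambda\mid\ell$, the representation $\bar\rho_{f,\lambda}$ is irreducible and induced from a character of $G_K$. Its projective image is then dihedral of order prime to $\ell$, provided that $\ell$ is odd.

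For a primitive character $\varepsilon$ of conductor $N$, let $\BB_k(\varepsilon)$ be the set of newforms of weight $k$, level $N$ and character $\varepsilon$ that do not have complex multiplication. We write $\omega(N)$ for the number of prime factors of $N$, and $\psi(N)=N\prod_{p\mid N}(1+1/p)$. Our result in the reducible case is the following.

\begin{thmstar}[Theorem \ref{red_thm}]
Let $\varepsilon$ be a primitive character of conductor $N\geq1$. For every large $k$ such that $\varepsilon(-1)=(-1)^k$, we have
\[\frac{1}{\#\BB_k(\varepsilon)}\sum_{f\in\BB_k(\varepsilon)}\#\Red(f)\geq\frac{12\cdot 2^{\omega(N)}}{\psi(N)}\log\log k-O_N(1).\]
\end{thmstar}

In the dihedral case, the quadratic field can be fixed in advance.

\begin{thmstar}[Theorem \ref{dih_thm}]
Let $K$ be an imaginary quadratic field of discriminant $-N<-4$, with class number $h$ and quadratic character $\varepsilon$. For every large odd $k$, we have
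\[\frac{1}{\#\BB_k(\varepsilon)}\sum_{f\in\BB_k(\varepsilon)}\#\Dih_K(f)\geq\frac{12h}{\psi(N)}\log\log k-O_N(1).\]
\end{thmstar}

In both theorems the primes can be drawn from any given set whose sum of reciprocals diverges, and the place of $\bar\Q$ above each of them can be chosen beforehand. We deduce that, for every $r$, a positive proportion of the newforms in these spaces have more than $r$ exceptional primes of the given type (Corollary \ref{proportion}). In particular, the number of exceptional primes in Ribet's theorem has no bound in terms of the level and the character. We know of no earlier unconditional proof that this number is unbounded.

The proofs are short. For each $\ell$, we show that a proportion $\gg 1/\ell$ of the newforms of weight $k$ are exceptional at a given place above $\ell$. Since $\sum 1/\ell$ diverges, these sets of newforms must overlap many times. For a single prime $\ell$ the method is classical. The growth of multiplicities with the weight goes back to Jochnowitz \cite{Jochnowitz82}, and it rests on a periodicity property of supersingular modular forms due to Robert \cite{Robert80}, Serre and Tate (see \cite{Serre96}). Precise dimension formulas for fixed $\ell$ appear in \cite{BP19}. What we add is a count that is uniform in $\ell$, and its use for all primes at once.

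These results are more modest than a solution of the main open problems in this area, and we state their limits plainly. We cannot prescribe the exceptional primes, so we do not prove the mod $pq$ conjecture. The weight has to grow, so we obtain nothing about abelian varieties. Nor do we decide whether the dihedral primes are bounded in terms of $k$ and $[K_f:\Q]$ alone.

\subsection*{Organisation of the paper}

Section \ref{sec_back} gathers the known facts that we use. In Section \ref{sec_prelim} we bound residual multiplicities from below and sum these bounds over the primes. Sections \ref{sec_red} and \ref{sec_dih} treat the reducible and the dihedral representations. The last section gives two consequences.

\subsection*{General notations}

We view $\bar\Q$ inside $\mathbb{C}$. Throughout, $\varepsilon$ is a primitive Dirichlet character of conductor $N\geq1$. A weight $k$ is \emph{allowed} if $k\geq3$ and $\varepsilon(-1)=(-1)^k$. A prime number $\ell$ is \emph{good} if $\ell\nmid 6N\varphi(N)$. The letter $\LL$ denotes a place of $\bar\Q$ above $\ell$, and we identify its residue field with $\bar\F_\ell$. The cyclotomic character modulo $\ell$ is $\bar\chi_\ell$. Residual representations are two-dimensional, semi-simple, and taken up to isomorphism over $\bar\F_\ell$.

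\section{Background on modular forms}\label{sec_back}

\subsection{Eigenforms with primitive character}

We refer to \cite[\S\S4.6--4.8]{Miyake06} for newforms, Eisenstein series and theta series.

\begin{prop}\label{basis}
Let $k$ be an allowed weight. The space $\mathrm{M}_k(N,\varepsilon)$ has a basis $\EE_k$ of normalised eigenforms. It consists of the newforms of level $N$ and character $\varepsilon$, together with $2^{\omega(N)}$ Eisenstein series. Moreover,
\[\#\BB_k(\varepsilon)=\frac{\psi(N)}{12}k+O_N(1)\qquad\text{and}\qquad \#\bigl(\EE_k\setminus\BB_k(\varepsilon)\bigr)\leq c_N,\]
where $c_N$ depends only on $N$.
\end{prop}

\begin{proof}
As $\varepsilon$ is primitive, there are no oldforms. The Eisenstein space has a basis of eigenforms $E_k^{\varepsilon_1,\varepsilon_2}$, where $\varepsilon_1,\varepsilon_2$ are primitive characters with $\varepsilon_1\varepsilon_2=\varepsilon$ and whose conductors have product $N$. Their eigenvalues are
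\begin{equation}\label{eis}
a_p\left(E_k^{\varepsilon_1,\varepsilon_2}\right)=\varepsilon_1(p)+p^{k-1}\varepsilon_2(p).
\end{equation}
The two conductors must be coprime, because $N$ divides their least common multiple. There are therefore $2^{\omega(N)}$ such pairs.

The dimension formula of Cohen and Oesterl\'e \cite{CO77} gives $\#\EE_k=k\psi(N)/12+O_N(1)$. By \cite[\S\S3--4]{Ribet77}, a newform of level $N$ and weight $k$ with complex multiplication comes from a Hecke character of infinity type $(k-1,0)$. Its imaginary quadratic field has discriminant $-D$, and its conductor $\mathfrak f$ satisfies $D\cdot\mathrm{Norm}(\mathfrak f)=N$. There are finitely many pairs $(D,\mathfrak f)$. For each of them, the number of such characters is at most the ray class number modulo $\mathfrak f$, which does not depend on $k$.
\end{proof}

For $g\in\EE_k$, we write $\bar\rho_{g,\LL}$ for the residual representation of $g$ at $\LL$. For $p\nmid N\ell$, a Frobenius element at $p$ has trace $a_p(g)$ and determinant $p^{k-1}\varepsilon(p)$ modulo $\LL$. By the theorems of Chebotarev and Brauer--Nesbitt, these values determine $\bar\rho_{g,\LL}$.

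\subsection{Modular forms modulo $\ell$}

Fix a good prime $\ell$ and a place $\LL$ above it. For $k\in\Z$, let $\MM_k$ be the space of Katz modular forms over $\bar\F_\ell$ of weight $k$, level $\Gamma_1(N)$, and character the reduction of $\varepsilon$. It is zero for $k<0$. We only use the Hecke operators $T_p$ with $p\nmid N\ell$.

For $k\geq2$, the space $\MM_k$ is the reduction of the lattice of forms in $\mathrm{M}_k(N,\varepsilon)$ with $\LL$-integral coefficients. This is the base change theorem of Katz \cite[\S\S1.7--1.8]{Katz73}; see also \cite[\S12.3]{DI95}. We may pass to the $\varepsilon$-part because $\ell\nmid\varphi(N)$. Triangularising the operators $T_p$ on this lattice gives the following.

\begin{prop}\label{mult}
Let $k$ be an allowed weight and let $(b_p)_{p\nmid N\ell}$ be a family in $\bar\F_\ell$. The generalised eigenspace of $\MM_k$ for the eigenvalues $(b_p)$ has dimension
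\[\#\{g\in\EE_k:\ a_p(g)\equiv b_p \pmod{\LL}\text{ for all }p\nmid N\ell\}.\]
\end{prop}

Let $A$ and $B$ be the reductions of the level $1$ Eisenstein series of weights $\ell-1$ and $\ell+1$ with constant term $1$. The form $A$ is the Hasse invariant. Its $q$-expansion is $1$, so multiplication by $A$ is injective and commutes with the $T_p$. We obtain Hecke modules
\[W_k:=\MM_k/A\MM_{k-\ell+1}.\]

\begin{prop}[{\cite{Robert80}, \cite{Serre96}, \cite[\S7]{Edixhoven92}}]\label{Robert}
For every $k$, multiplication by $B$ induces an injective map $W_k\to W_{k+\ell+1}$. For $g\in W_k$ and $p\nmid N\ell$, it satisfies
\[T_p(Bg)=p\,B\,T_p(g).\]
\end{prop}

\begin{Rk}
The injectivity holds because $A$ has simple zeros, exactly at the supersingular points, and $B$ does not vanish there. If $\ell\nmid k$, the map is a non-zero multiple of the one induced by the operator $\theta=q\frac{\mathrm d}{\mathrm dq}$. Unlike $\theta$, it is still injective when $\ell\mid k$, so it can be iterated indefinitely.
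\end{Rk}

\section{Preliminary results on residual multiplicities}\label{sec_prelim}

\subsection{From small weights to large weights}

We keep the good prime $\ell$ and the place $\LL$.

\begin{df}
A set $\Sigma$ of residual representations is \emph{twist-stable} if it is stable under $\bar\rho\mapsto\bar\rho\otimes\bar\chi_\ell$. For an allowed weight $k$, we put
\[m_k(\Sigma):=\#\{g\in\EE_k:\ \bar\rho_{g,\LL}\in\Sigma\}.\]
We also let $I(k,\ell)$ be the set of pairs of integers $(w,j)$ such that
\[3\leq w\leq\ell-2,\qquad j\geq0,\qquad w+j(\ell+1)\leq k,\qquad w+2j\equiv k\pmod{\ell-1}.\]
\end{df}

If $(w,j)\in I(k,\ell)$, then $w$ and $k$ have the same parity, so $w$ is an allowed weight.

\begin{prop}\label{lift}
For every twist-stable set $\Sigma$ and every allowed weight $k$, we have
\[m_k(\Sigma)\geq\sum_{(w,j)\in I(k,\ell)}m_w(\Sigma).\]
\end{prop}

\begin{proof}
Say that a family $(b_p)_{p\nmid N\ell}$ belongs to $\Sigma$ if it is the family of Frobenius traces of a representation in $\Sigma$ unramified outside $N\ell$. As $\ell$ is odd, the trace of a two-dimensional representation determines its determinant. The family $(b_p)$ therefore determines the representation.

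For a finite-dimensional Hecke module $V$ over $\bar\F_\ell$, let $\mu(V)$ be the total dimension of the generalised eigenspaces whose eigenvalues belong to $\Sigma$. The function $\mu$ is additive in short exact sequences. By Proposition \ref{mult}, we have $\mu(\MM_n)=m_n(\Sigma)$ for every allowed weight $n$.

The submodules $A^i\MM_{k-i(\ell-1)}$, for $i\geq0$, form a finite filtration of $\MM_k$ with graded pieces $W_{k-i(\ell-1)}$. Hence
\begin{equation}\label{filtration}
m_k(\Sigma)=\sum_{\substack{0\leq n\leq k\\ n\equiv k\ (\mathrm{mod}\ \ell-1)}}\mu(W_n).
\end{equation}

Let $(w,j)\in I(k,\ell)$ and put $n=w+j(\ell+1)$. Then $n\leq k$ and $n\equiv w+2j\equiv k\pmod{\ell-1}$, so $n$ occurs in \eqref{filtration}. Since $w<\ell-1$, we have $W_w=\MM_w$. By Proposition \ref{Robert}, multiplication by $B^j$ embeds the generalised eigenspace of $W_w$ for $(b_p)$ into that of $W_n$ for $(p^jb_p)$. If the first family belongs to $\Sigma$, so does the second, because $\Sigma$ is twist-stable. Therefore $\mu(W_n)\geq m_w(\Sigma)$.

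Finally, $j$ and $w$ are the quotient and the remainder of $n$ upon division by $\ell+1$. Distinct pairs $(w,j)$ thus give distinct terms of \eqref{filtration}.
\end{proof}

\begin{lm}\label{count}
For every allowed weight $k$, we have
\[\#I(k,\ell)\geq\frac{k}{\ell}-\frac{5k}{\ell^2}-3.\]
\end{lm}

\begin{proof}
Put $J=\lfloor k/(\ell+1)\rfloor$. For $0\leq j<J$, let $w_j$ be the integer in $[0,\ell-2]$ congruent to $k-2j$ modulo $\ell-1$. We have $w_j+j(\ell+1)\leq J(\ell+1)\leq k$. Hence $(w_j,j)\in I(k,\ell)$ unless $w_j\in\{0,1,2\}$.

At most two of these three values have the parity of $k$. Each of them is taken on a single class of $j$ modulo $(\ell-1)/2$. It follows that
\[\#I(k,\ell)\geq J-2\left(\frac{2J}{\ell-1}+1\right)=J\,\frac{\ell-5}{\ell-1}-2\geq\frac{k(\ell-5)}{\ell^2-1}-3.\]
Since $\ell\geq5$, the last expression is at least $k(\ell-5)/\ell^2-3$.
\end{proof}

\subsection{Summing over the primes}

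We now let $\ell$ vary. The next result is the common source of our two theorems.

\begin{prop}\label{sum}
Let $a\geq1$ be an integer and let $\PP$ be a set of good primes. For each $\ell\in\PP$, choose a place $\LL_\ell$ above $\ell$ and a twist-stable set $\Sigma_\ell$. Assume that $m_w(\Sigma_\ell)\geq a$ for every allowed weight $w\leq\ell-2$. Then the following holds.
\begin{enumerate}
\item For every $\ell\in\PP$ and every allowed weight $k$, we have
\begin{equation}\label{one_prime}
\#\{f\in\BB_k(\varepsilon):\ \bar\rho_{f,\LL_\ell}\in\Sigma_\ell\}\geq a\left(\frac{k}{\ell}-\frac{5k}{\ell^2}-3\right)-c_N.
\end{equation}
\item There is a constant $C$, depending only on $N$ and $a$, such that every allowed weight $k\geq C$ satisfies
\[\frac{1}{\#\BB_k(\varepsilon)}\sum_{f\in\BB_k(\varepsilon)}\#\{\ell\in\PP:\ \ell\leq k,\ \bar\rho_{f,\LL_\ell}\in\Sigma_\ell\}\geq\frac{12a}{\psi(N)}\sum_{\substack{\ell\in\PP\\ \ell\leq k}}\frac1\ell-C.\]
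\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{lift} gives $m_k(\Sigma_\ell)\geq a\cdot\#I(k,\ell)$. By Proposition \ref{basis}, at most $c_N$ of the forms counted by $m_k(\Sigma_\ell)$ lie outside $\BB_k(\varepsilon)$. Lemma \ref{count} now gives \eqref{one_prime}.

Let $s$ be the sum of $1/\ell$ over the primes $\ell\in\PP$ with $\ell\leq k$. Let $X$ be the number of pairs $(f,\ell)$, with $f\in\BB_k(\varepsilon)$ and $\ell$ such a prime, for which $\bar\rho_{f,\LL_\ell}\in\Sigma_\ell$. The mean value in the second assertion is $X/\#\BB_k(\varepsilon)$. We sum \eqref{one_prime} over $\ell$. There are at most $k$ terms and $\sum\ell^{-2}\leq1$, so
\[X\geq aks-(8a+c_N)k.\]
By Proposition \ref{basis}, we have $k/\#\BB_k(\varepsilon)=12/\psi(N)+O_N(1/k)$ for $k$ large in terms of $N$. As $s\leq k$, the second assertion follows.
\end{proof}

\section{Reducible representations}\label{sec_red}

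In this case, the Eisenstein series supply the forms of small weight that Proposition \ref{sum} requires.

\begin{lm}\label{red_small}
Let $\ell$ be a good prime, let $\LL$ be a place above it, and let $\Sigma$ be the set of reducible residual representations. Then $\Sigma$ is twist-stable, and $m_w(\Sigma)\geq2^{\omega(N)}$ for every allowed weight $w$.
\end{lm}

\begin{proof}
The first claim is clear. By \eqref{eis}, the residual representation of $E_w^{\varepsilon_1,\varepsilon_2}$ is $\bar{\varepsilon_1}\oplus\bar{\varepsilon_2}\,\bar\chi_\ell^{\,w-1}$. By Proposition \ref{basis}, the set $\EE_w$ contains $2^{\omega(N)}$ such series.
\end{proof}

\begin{thm}\label{red_thm}
Let $\varepsilon$ be a primitive character of conductor $N\geq1$. There is a constant $C$, depending only on $N$, with the following property. Let $\PP$ be any set of prime numbers, and choose a place $\LL_\ell$ above each $\ell\in\PP$. For every allowed weight $k\geq C$, we have
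\[\frac{1}{\#\BB_k(\varepsilon)}\sum_{f\in\BB_k(\varepsilon)}\#\{\ell\in\PP:\ \ell\leq k,\ \bar\rho_{f,\LL_\ell}\text{ is reducible}\}\geq\frac{12\cdot2^{\omega(N)}}{\psi(N)}\sum_{\substack{\ell\in\PP\\ \ell\leq k}}\frac1\ell-C.\]
In particular, the mean value of $\#\Red(f)$ over $\BB_k(\varepsilon)$ is at least
\[\frac{12\cdot2^{\omega(N)}}{\psi(N)}\log\log k-O_N(1).\]
\end{thm}

\begin{proof}
Removing from $\PP$ the primes that are not good changes the sum of reciprocals by $O_N(1)$. By Lemma \ref{red_small}, we may then apply Proposition \ref{sum} with $a=2^{\omega(N)}$. For the last claim, take for $\PP$ the set of all primes and use Mertens' estimate $\sum_{\ell\leq k}1/\ell=\log\log k+O(1)$.
\end{proof}

\begin{Rk}
For $N=1$, a reducible representation is a sum of two powers of $\bar\chi_\ell$. In every large even weight $k$, there is therefore one cuspidal eigenform $f$ that satisfies a congruence of Ramanujan type,
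\[a_p(f)\equiv p^{j_\ell}+p^{k-1-j_\ell}\pmod{\LL_\ell}\qquad\text{for all primes }p\neq\ell,\]
for at least $12\log\log k-O(1)$ distinct primes $\ell$. The integer $j_\ell$ depends on $\ell$.
\end{Rk}

\section{Dihedral representations}\label{sec_dih}

In this section, $K\subset\bar\Q$ is an imaginary quadratic field of discriminant $-N<-4$ and class number $h$. We take for $\varepsilon$ its quadratic character. The allowed weights are then the odd integers $k\geq3$.

\subsection{CM forms of small weight}

\begin{lm}\label{dih_small}
Let $\ell$ be a good prime and let $\LL$ be a place above it. Let $\Sigma$ be the set of irreducible residual representations that are induced from a character of $G_K$. Then $\Sigma$ is twist-stable, and $m_w(\Sigma)\geq h$ for every odd $w$ with $3\leq w\leq\ell-2$.
\end{lm}

\begin{proof}
Twisting by a character preserves irreducibility and commutes with induction, so $\Sigma$ is twist-stable.

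The units of $K$ are $\pm1$ and $w-1$ is even. The rule $(\alpha)\mapsto\alpha^{w-1}$ therefore defines a character of the group of principal fractional ideals of $K$. It has exactly $h$ extensions $\xi$ to the group of all fractional ideals. By \cite[Theorem 4.8.2]{Miyake06}, each series
\[g_\xi=\sum_{\mathfrak a}\xi(\mathfrak a)\,q^{\mathrm{Norm}(\mathfrak a)},\]
summed over the non-zero integral ideals, is a newform of weight $w$, level $N$ and character $\varepsilon$.

These $h$ forms are distinct. Indeed, let $p=\mathfrak p\bar{\mathfrak p}$ be a split prime. The form $g_\xi$ determines the set $\{\xi(\mathfrak p),\xi(\bar{\mathfrak p})\}$ of roots of its Hecke polynomial at $p$. Among these two roots, only $\xi(\mathfrak p)$ generates the same ideal as $\mathfrak p^{w-1}$ in the ring of algebraic integers. Thus $g_\xi$ determines $\xi$ on the split primes, and these generate the class group.

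It remains to prove that $\bar\rho_{g_\xi,\LL}\in\Sigma$. The reduction of $\xi$ modulo $\LL$ is a character of the ray class group of $K$ modulo $\ell$. We view it as a character $\bar\xi$ of $G_K$. Comparing Frobenius traces shows that $\bar\rho_{g_\xi,\LL}$ is the semi-simplification of $\Ind_{G_K}^{G_\Q}\bar\xi$. This representation is irreducible as soon as $\bar\xi$ differs from its conjugate $\bar\xi^{\,c}$.

For $\alpha\in\mathcal O_K$ prime to $\ell$, the character $\bar\xi/\bar\xi^{\,c}$ sends $(\alpha)$ to $(\alpha/\bar\alpha)^{w-1}$ modulo $\LL$. The residues of the quotients $\alpha/\bar\alpha$ form a cyclic group. It has order $\ell-1$ if $\ell$ splits in $K$, and order $\ell+1$ if $\ell$ is inert. Since $0<w-1<\ell-1$, the character $\bar\xi/\bar\xi^{\,c}$ is non-trivial.
\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{dih_thm}
There is a constant $C$, depending only on $K$, with the following property. Let $\PP$ be any set of prime numbers, and choose a place $\LL_\ell$ above each $\ell\in\PP$. For $f\in\BB_k(\varepsilon)$, let $\nu(f)$ be the number of primes $\ell\in\PP$, $\ell\leq k$, such that $\bar\rho_{f,\LL_\ell}$ is irreducible and induced from $G_K$. For every odd $k\geq C$, we have
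\[\frac{1}{\#\BB_k(\varepsilon)}\sum_{f\in\BB_k(\varepsilon)}\nu(f)\geq\frac{12h}{\psi(N)}\sum_{\substack{\ell\in\PP\\ \ell\leq k}}\frac1\ell-C.\]
In particular, the mean value of $\#\Dih_K(f)$ over $\BB_k(\varepsilon)$ is at least
\[\frac{12h}{\psi(N)}\log\log k-O_N(1).\]
\end{thm}

\begin{proof}
Discard the primes that are not good, as in the proof of Theorem \ref{red_thm}. By Lemma \ref{dih_small}, Proposition \ref{sum} applies with $a=h$. The last claim again follows from Mertens' estimate.
\end{proof}

\begin{Rk}
The forms counted here do not have complex multiplication, by the definition of $\BB_k(\varepsilon)$. One may take for $\PP$ the primes inert in $K$, or the primes split in $K$. The lower bound then becomes $\frac{6h}{\psi(N)}\log\log k-O_N(1)$.
\end{Rk}

\section{Applications}

We treat the two cases together. In the setting of Theorem \ref{red_thm}, put $S(f)=\Red(f)$. In the setting of Theorem \ref{dih_thm}, put $S(f)=\Dih_K(f)$.

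\subsection{A positive proportion of newforms}

\begin{cor}\label{proportion}
Let $r\geq1$ be an integer, and let $\PP$ be a set of primes such that $\sum_{\ell\in\PP}1/\ell$ diverges. There is a finite subset $\PP_0$ of $\PP$ such that, for every large allowed weight $k$,
\[\#\{f\in\BB_k(\varepsilon):\ \#(S(f)\cap\PP_0)>r\}\geq\frac{\#\BB_k(\varepsilon)}{\#\PP_0}.\]
In particular, some fixed set of $r+1$ primes of $\PP$ is contained in $S(f)$ for infinitely many newforms $f$ of level $N$ and character $\varepsilon$ without complex multiplication.
\end{cor}

\begin{proof}
Choose a finite set $\PP_0\subset\PP$ for which the lower bound of the relevant theorem is at least $r+1$ when $k\geq\max\PP_0$. This is possible because $C$ does not depend on the set of primes. Let $\delta$ be the proportion of $f\in\BB_k(\varepsilon)$ with $\#(S(f)\cap\PP_0)>r$. For large $k$, the mean value of $\#(S(f)\cap\PP_0)$ is at least $r+1$ and at most $r+\delta\cdot\#\PP_0$. Hence $\delta\geq1/\#\PP_0$. The last claim follows because $\PP_0$ has finitely many subsets.
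\end{proof}

\subsection{Relation with the number of Galois orbits}

Any power saving in the number of Galois orbits would give newforms with a power of $k$ exceptional primes.

\begin{cor}\label{orbits}
Let $R_k$ be the number of Galois conjugacy classes of newforms that meet $\BB_k(\varepsilon)$. For every large allowed weight $k$, there exists $f\in\BB_k(\varepsilon)$ such that
\[\#S(f)\gg_N\frac{k}{R_k\log k}.\]
\end{cor}

\begin{proof}
Let $\ell$ be a good prime with $11\leq\ell\leq k/(2c_N+8)$. Then
\[\frac k\ell-\frac{5k}{\ell^2}\geq\frac{k}{2\ell}\geq c_N+4,\]
so the right-hand side of \eqref{one_prime} is positive. Thus $\ell\in S(f)$ for some $f\in\BB_k(\varepsilon)$. There are $\gg_N k/\log k$ such primes. Conjugating a newform permutes its residual representations in each characteristic, up to automorphisms of $\bar\F_\ell$. Hence $S(f)$ depends only on the conjugacy class of $f$, and the pigeonhole principle concludes the proof.
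\end{proof}

\end{document}
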